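# Phase boundaries of random quantum Ising chains with competing long range couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random transverse field Ising chain with a small density $q$ of long range couplings. We bound its phase boundary from both sides, rigorously and for the quantum Hamiltonian itself. Let $\sigma^2$ be the variance of $\ln(|J|/h)$. At the infinite disorder critical point of the chain, the model orders at a temperature $T_c=\exp(-g\sigma/\sqrt q)$, with $0.68\le g\le0.79$ for all small $q$. This holds for the ferromagnet, and for the spin glass when its order is measured by the stiffness under reversal of a bond. In both cases the critical value of $\ln h$ is shifted by an amount of order $\sqrt q$. For the ferromagnet this shift lies asymptotically between $2\sigma\sqrt q$ and $4\sigma\sqrt q$. The proofs use a new susceptibility bound on trees and a decimation step that remains valid in a frustrated environment.

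---

In disordered magnets such as LiHo$_x$Y$_{1-x}$F$_4$, a transverse field melts an order produced by couplings that are random, of both signs, and of long range [1]. A minimal description of this competition is

$$H=-\sum_{(ij)}J_{ij}Z_iZ_j-\sum_ih_iX_i,\tag{1}$$

where $X_i,Z_i$ are Pauli matrices. For the chain, Fisher [2] showed with the Dasgupta–Ma decimation [3] that the transition is governed by an infinite disorder fixed point, where a length $\ell$ corresponds to an energy $e^{-c\sqrt\ell}$.

Carpentier, Pujol and Giering [4] asked whether this fixed point survives the addition of random long range bonds. These turn the chain into a small world version of the Viana–Bray model. Their numerical decimation indicated that any density of such bonds destabilizes the fixed point. Later decimation studies treated Erdős–Rényi graphs [5] and other long range networks and interactions [6]. On the Bethe lattice, a cavity mean field approximation maps the transition onto a directed polymer problem [7].

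For small worlds built on clean chains, $T_c$ has been estimated by a random phase approximation [8], or by equating the thermal length to the distance between long range bonds. Quantum Monte Carlo supports the lower of the two estimates [9]. Rigorous results on quantum glasses exist for infinite range models and for large uniform fields [10]. To our knowledge, the instability reported in [4] has not been proved, and no bounds locating the resulting transition are known.

Here we prove the instability and locate the transition up to explicit constants. We first collect what is needed about the chain, and then establish the paramagnetic phase. We next prove order for the ferromagnet, and finally for competing signs.

We take a ring of $N$ sites, and join each other pair of sites by a *shortcut* with probability $q/N$. The $|J_{ij}|$ of all bonds are independent with a common law. The fields are $h_i=e^\mu\bar h_i$, with $\bar h_i$ independent and identically distributed. We assume that $|J|$ and $\bar h$ are bounded, that $\mathbb E|J|^{-\kappa}+\mathbb E\bar h^{-\kappa}<\infty$ for some $\kappa>0$, and that

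$$\mathbb E\ln\bar h=\mathbb E\ln|J|,\qquad \sigma^2=\operatorname{Var}\ln|J|+\operatorname{Var}\ln h>0 .$$

The chain is then critical at $\mu=0$. For the uniform laws of [4], $\mu=\ln h_{max}$ and $\sigma^2=2$.

Order is measured by

$$Q_N=\frac1{N^2}\sum_{i,j}\mathbb E\langle Z_iZ_j\rangle^2,\qquad S_N=\frac1N\,\mathbb E\sum_e|F^{(e)}-F| ,$$

where $F$ is the free energy and $F^{(e)}$ is its value after the sign of bond $e=(ab)$ is reversed. The first quantity is the Edwards–Anderson parameter. The second is a stiffness, which vanishes identically on a tree. In the path integral of the graph without $e$, with $I=J_e\int_0^\beta Z_aZ_b\,dt$, one has $\tanh[\beta(F^{(e)}-F)/2]=\langle\sinh I\rangle/\langle\cosh I\rangle$. A non-vanishing $S_N$ therefore means that observables odd under spin reversal stay correlated at diverging distance.

The natural variables $d$ and $g$ are defined by

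$$\mu=d\,\sigma\sqrt q,\qquad\beta_g=e^{g\Delta},\qquad\Delta=\sigma/\sqrt q .$$

Let

$$\Phi_\lambda(g)=e^{-dg}\Big(\cosh rg+\frac dr\sinh rg\Big),\qquad r=\sqrt{d^2+2\lambda}.\tag{2}$$

Define $g_-(d)$ by $\Phi_1(g_-)=3/2$. For $d<2$, let $g_+(d)$ be the first positive zero of $\Phi_{-2}$. For $|d|<2$ it equals $\arccos(-d/2)/\sqrt{4-d^2}$. Finally put $g_*=\sqrt2\operatorname{artanh}(1/\sqrt3)=0.931\ldots$

**Theorem.** *Fix $d$ and $g>0$. For all sufficiently small $q>0$, the following hold as $N\to\infty$.*

*(a) For arbitrary signs, $Q_N\to0$ and $S_N\to0$ for every $\beta\le\beta_g$ if $g<g_-(d)$, and for every $\beta\le\infty$ if $d>4$. The same is then true for all larger $\mu$.*

*(b) For positive couplings, if $d<2$ and $g>g_+(d)$, then $\liminf Q_N>0$ for every $\beta\in[\beta_g,\infty]$.*

*(c) For independent fair signs, if $d<2$ and $g_+(d)<g<g_*$, then $\liminf S_N>0$ at $\beta=\beta_g$.*

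Let $T_c$ be the supremum of the temperatures at which $Q_N$ or $S_N$ does not tend to zero. At $\mu=0$, for the ferromagnet and the spin glass alike, the theorem gives

$$\frac{\operatorname{arccosh}(3/2)}{\sqrt2}-o(1)\le\frac{\sqrt q}{\sigma}\ln\frac1{T_c}\le\frac\pi4+o(1).\tag{3}$$

The two constants are $0.6805\ldots$ and $0.7853\ldots$ Similarly, let $\mu_c$ be the supremum of the $\mu$ with order at some temperature. For the ferromagnet,

$$2-o(1)\le\frac{\mu_c}{\sigma\sqrt q}\le4+o(1).\tag{4}$$

For the spin glass, (4) holds with $0.45$ in place of $2$, because $g_+(0.45)=0.922\ldots<g_*$.

The power $\sqrt q$ agrees with the thermal length estimate of [9] combined with Fisher's scaling. The constant $2$ is the value that the polymer criterion of [7] would give on this graph.

Three standard facts will be used throughout.

- By the Trotter formula, the Griffiths, FKG and GHS inequalities apply to (1) when $J\ge0$. In particular, correlations of the $Z_i$ increase with the couplings and decrease with the transverse fields.
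- On a tree, all signs can be gauged away.
- As $N\to\infty$, the neighborhood of a site converges to a tree. This is a copy of $\mathbb Z$ in which each site carries a Poisson($q$) number of shortcuts, each leading to an independent copy of the same structure.

The limit $N\to\infty$ is always taken first. Constants $c,C$ depend neither on $q$ nor on $N$.

We start with an open chain of $n\ge2$ sites, with bonds $J_i>0$ between $i$ and $i+1$. Set

$$W_{ij}=\frac{J_i\cdots J_{j-1}}{h_i\cdots h_j},\qquad D=\max_{i\le j}\frac{h_{i+1}\cdots h_j}{J_i\cdots J_j}.$$

Thus $1/D$ is the weakest renormalized bond of the chain.

**Lemma 1.** *(i) If $h_1=h_n=0$, then $\langle Z_1Z_n\rangle\le\beta/D$. (ii) If all fields are positive and $\beta\ge n^2D$, then*

$$\langle Z_1Z_n\rangle\ge\frac{W_{1n}}{12\,n^{3/2}\max_{i\le j}W_{ij}} .$$

*Proof.* After the Jordan–Wigner transformation [11], $H=-\sum_l\epsilon_lp_l$ with commuting $p_l=\pm1$. Here $\epsilon_1\le\dots\le\epsilon_n$ are the singular values of the bidiagonal matrix $M$ with diagonal $h_i$ and superdiagonal $J_i$. The operator $Z_1Z_n$ is, up to a phase, the product of the two end Majorana operators and of $\prod_lp_l$. Hence

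$$\langle Z_1Z_n\rangle=\Big|\sum_ka_k\prod_{l\ne k}\tanh\beta\epsilon_l\Big|,$$

where $a_k$ is the product of the end components of the $k$-th pair of singular vectors.

The corner entry of the resolvent of the tridiagonal Majorana matrix gives

$$\sum_k\frac{a_k\epsilon_k}{\epsilon_k^2+\nu^2}=\pm\frac{\prod h_i\prod J_i}{\prod_l(\epsilon_l^2+\nu^2)}.$$

Using $\prod\epsilon_l=\prod h_i$ and the partial fraction expansion of $\coth$, we obtain

$$\langle Z_1Z_n\rangle=\frac{W_{1n}}\beta\prod_l\tanh\beta\epsilon_l\;\sum_{j\in\mathbb Z}\prod_l\Big(1+\frac{\pi^2j^2}{\beta^2\epsilon_l^2}\Big)^{-1}.\tag{5}$$

Let $M^*$ be $M$ without its first column and last row. The non-zero entries of $M^{-1}$ have moduli $W_{ij}$, and the largest modulus of an entry of $(M^*)^{-1}$ is $D$. So $\epsilon_1\ge1/(n\max W_{ij})$, and the smallest singular value of $M^*$ lies in $[1/(nD),1/D]$.

As $h_1,h_n\to0$, only $j=0$ survives in (5). The limit is the product of $\tanh\beta\epsilon^*$ over the singular values $\epsilon^*$ of $M^*$. This proves (i).

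For (ii), interlacing gives $\epsilon_2\ge1/(nD)$, so that $\prod_{l\ge2}\tanh\beta\epsilon_l\ge(\tanh n)^{n-1}>0.96$. At least $\max\{1,\beta\epsilon_1/(\pi\sqrt n)\}$ terms of the sum in (5) exceed $1/e$. The product of $\tanh\beta\epsilon_1$ and this sum is therefore at least $\beta\epsilon_1\tanh(1)/(\pi e\sqrt n)$, and (ii) follows. ∎

As in [2,12], we attach to a path the random walk with steps $\ln|J|-\ln h$, each step consisting of a bond and the next site. With lengths in units of $1/q$ and heights in units of $\Delta$, it converges to Brownian motion with drift $-d$.

The *drop* of this motion below its running maximum is a reflected Brownian motion with drift $+d$. Its maximum is the limit of $\Delta^{-1}\ln D$. Let $\tau_g$ be the time at which the drop reaches $g$. The function (2) solves $\frac12\Phi''+d\Phi'=\lambda\Phi$ with $\Phi(0)=1$ and $\Phi'(0)=0$. Optional stopping then gives [13]

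$$\mathbb Ee^{-\tau_g}=1/\Phi_1(g),\qquad\mathbb P(\tau_{g_0}>t)\ge ce^{-\lambda t},\tag{6}$$

where $g_0$ is the first positive zero of $\Phi_{-\lambda}$.

We now turn to part (a). Let $m_r(i)$ be the magnetization at the center of the ball of radius $r$ around $i$, with couplings $|J|$ and all outer spins fixed up. It suffices to show that $\mathbb Em_r\to0$ on the limiting tree.

Indeed, suppose that the ball is a tree, and condition on the spin trajectories outside it. FKG gives $|\langle Z_iZ_j\rangle|\le m_r(i)$ for $j$ outside, whatever the signs. Thus $Q_N\to0$.

For a bond $e=(ab)$, apply the same argument to the two increasing functions $Z_a+Z_b\pm Z_aZ_b$. It shows that $\langle Z_aZ_b\rangle$ is within $2m_r(a)+2m_r(b)$ of its value in the free neighborhood of $e$, and that value is odd in $J_e$. Integrating over the coupling from $-|J_e|$ to $|J_e|$ gives $|F^{(e)}-F|\le4|J_e|\,[m_r(a)+m_r(b)]$. Thus $S_N\to0$. Since $m_r$ decreases with $\mu$, the last sentence of (a) also follows.

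Suppose first that $g<g'<g_-(d)$ and $\beta\le\beta_g$. Make all shortcuts infinitely strong, and set $h=0$ at their ends and at the root. This increases $m_r$. The result is a classical Ising model on a Galton–Watson tree, whose bonds are the *segments* of the ring between consecutive shortcut ends.

Each segment is followed by $3+O(q)$ others on average. Its scaled length is asymptotically exponential with mean one. By Lemma 1(i) and (6), its effective classical coupling $K$ satisfies

$$\mathbb E\tanh K\le\mathbb P(\ln D\le g'\Delta)+e^{-(g'-g)\Delta}\longrightarrow1-\frac1{\Phi_1(g')}<\frac13 .$$

The root magnetization is at most the sum, over paths to the boundary, of $\prod\tanh K$. The mean of this sum tends to zero, as required.

Freezing spins is useless at zero temperature, and we need a different estimate there. Consider a ferromagnet on a finite tree rooted at $o$. Let $\chi_{ox}$ be the linear response of $\langle Z_x\rangle$ in the ground state to a longitudinal field at $o$. Write $J_j$ for the bond from $j$ to its parent, and define, starting from the leaves,

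$$R_j^2=1+\frac{J_j^2}{h_j^2}\prod_{i\text{ child of }j}R_i^2.\tag{7}$$

**Lemma 2.** *One has $\chi_{ox}\le W_{ox}\prod_jR_j$. Here $W_{ox}=\prod J/\prod h$ is taken along the path from $o$ to $x$, and $j$ runs over the sites off this path whose parent is on it.*

Between the two ends of a chain this is an equality. Nothing is lost along the long segments, which is what allows us to work near the critical point.

*Proof.* Add a field $\pm b$, with $b>0$, at the root $k$ of a subtree. Let $\Omega_\pm$ be the positive normalized ground states. They satisfy $\Omega_-=\Pi\Omega_+$, where $\Pi=\prod X_i$. Put $u=\langle\Omega_+|\Omega_-\rangle$ and $m_x=\langle\Omega_+|Z_x|\Omega_+\rangle$. With primes denoting $\partial_b$, we claim that

$$-bu'\ge u(1-u^2),\qquad bm_x'\ge u^2m_x.\tag{8}$$

We use Ginibre's duplicated system [14]. At each site take the normalized basis $|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle$, $|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle$. In it, $Z^\pm=Z\otimes1\pm1\otimes Z$ and $X\otimes1+1\otimes X$ have nonnegative entries.

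Let $\mathcal K$ be the cone of vectors with nonnegative coordinates. The two copies of a bond add up to $\frac12(Z_i^+Z_j^++Z_i^-Z_j^-)$. So imaginary time evolution with fields $(b,b)$ or $(b,-b)$ preserves $\mathcal K$. Evolving the state with all $X_i=1$ shows that $\Omega_+\otimes\Omega_\pm\in\mathcal K$. Since $\Pi\otimes\Pi$ is diagonal with entries $\pm1$, we also have

$$\Xi=\Omega_+\otimes\Omega_+-\Omega_-\otimes\Omega_-\in\mathcal K .$$

Let $\mathcal L$ be $H-bZ_k$ minus its ground state energy. Then $\mathcal L\Omega_-=-2bZ_k\Omega_-$ and $\mathcal L\Omega_+'=(Z_k-m_k)\Omega_+$. Also $\langle\Omega_+|Z_x|\Omega_-\rangle=0$, because $Z_x\Pi$ is real and antisymmetric. With $v=\Omega_+'+u\Omega_-/(2b)$, these relations give

$$\Lambda(\phi):=\langle\Omega_+\otimes\phi|Z_k^-|\Xi\rangle=-\langle\phi|\mathcal L|v\rangle,$$

$$\int_0^\infty\Lambda(e^{-t\mathcal L}\phi)\,dt=\frac{u^2}{2b}\langle\phi|\Omega_+\rangle-\langle\phi|v\rangle.\tag{9}$$

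For $\phi=\Omega_-$ the integrand is nonnegative, since $\Omega_+\otimes e^{-t\mathcal L}\Omega_-\in\mathcal K$. The right side of (9) is $(u^3-u)/(2b)-u'/2$. This gives the first inequality in (8).

For $\phi=Z_x\Omega_+$, write $\phi_t=e^{-t\mathcal L}\phi$. The vector $\phi_t\otimes\Omega_+-\Omega_+\otimes\phi_t$ is the evolution of $Z_x^-(\Omega_+\otimes\Omega_+)$, so it lies in $\mathcal K$. Since $Z_k^-\Xi$ is odd under exchange of the copies, $\Lambda(\phi_t)\le0$. The right side of (9) is $u^2m_x/(2b)-m_x'/2$. This gives the second inequality.

By (8), both $(u^{-2}-1)/b^2$ and $m_x/(bu)$ are nondecreasing in $b$. They are therefore bounded by their limits as $b\to\infty$.

To compute these, write $\Omega_+=|{\uparrow}\rangle\psi_\uparrow+|{\downarrow}\rangle\psi_\downarrow$. The vector $\psi_\uparrow$ tends to the product of the ground states of the child subtrees in the fields $J_j$. The eigenvalue equation gives $2b\psi_\downarrow-h_k\psi_\uparrow\to0$. Hence $bu\to h_k\prod_ju_j$, where $u_j$ is the overlap for the subtree of the child $j$ at field $J_j$. For $x$ in that subtree, $m_x$ tends to the corresponding magnetization $m_x^{(j)}$. Therefore

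$$u^{-2}\le1+\frac{b^2}{h_k^2}\prod_ju_j^{-2},\qquad\frac{m_x}{bu}\le\frac{J_j}{h_k}\Big(\prod_{i\ne j}u_i^{-1}\Big)\frac{m_x^{(j)}}{J_ju_j}.$$

For $x=k$, the last bound is replaced by $h_k^{-1}\prod_iu_i^{-1}$. The first inequality gives $u_j^{-1}\le R_j$ by induction. Iterating the second along the path and letting $b\to0$ proves the lemma. ∎

We apply this with $d>4$. Put $\alpha=1/\Delta$ and $\xi=\alpha\ln(|J|/h)$, so that

$$\mathbb Ee^\xi=1+q(\tfrac12-d)+o(q),\qquad\mathbb E\xi e^\xi=q(1-d)+o(q).$$

A site entered along the ring has one ring child, and a site entered by a shortcut has two. Since $R\ge1$, the extra child can be factored out of (7). So $R$ for a site of the second kind is stochastically below a product of two independent $R$'s of the first kind.

It follows that, at depth $n$, $\alpha\ln R$ for the first kind is stochastically below $y_n$, where $y_0=0$ and

$$y_{n+1}=\psi(w_n),\qquad w_n=\xi+\sum_{i=0}^{2P}y_n^{(i)},\qquad\psi(w)=\frac\alpha2\ln(1+e^{2w/\alpha}).$$

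Here $P$ is Poisson($q$) and the $y_n^{(i)}$ are independent copies of $y_n$. The sequence $y_n$ is stochastically increasing. Related recursions occur in hierarchical models and in parking on trees [15], and the test function below is modeled on the one used there.

Fix $z$ with $3/2<z<\min\{2,(2d+1)/6\}$. Put $G_n=\mathbb Ee^{y_n}$ and $\tilde G_n=\mathbb Ey_ne^{y_n}$. We claim that, for small $q$,

$$G_n^2\le z\quad\text{for all }n.\tag{10}$$

Suppose that this fails along a sequence $q\to0$, and let $n$ be the first index at which it fails. For $k<n$,

$$G_{k+1}\le2^{\alpha/2}\,\mathbb Ee^{\max(\xi,0)}\,e^{q(G_k^2-1)}G_k=(1+o(1))G_k .$$

Hence $G_n^2\to z$ and $n\to\infty$.

Take $f(y)=1+(y-1)e^y$, which is nonnegative on $\mathbb R$ and increasing on $[0,\infty)$. The Poisson formula gives

$$\mathbb Ef(w_n)=1+\mathbb Ee^\xi\,G_ne^{q(G_n^2-1)}\Big[\frac{\mathbb E\xi e^\xi}{\mathbb Ee^\xi}+\frac{\tilde G_n}{G_n}(1+2qG_n^2)-1\Big].$$

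Next, $0\le\psi(w)-\max(w,0)\le\frac\alpha2e^{-2|w|/\alpha}$ and $f'(y)=ye^y$. Together these give

$$f(\psi(w))-f(w)\le C\alpha^2e^{-|w|/\alpha}.$$

The variable $w_n/\alpha$ dominates the maximum of the first $n+1$ partial sums of the walk with steps $\ln(|J|/h)$. This maximum diverges in probability, since $n\to\infty$ and the drift tends to zero. So the last error has mean $o(\alpha^2)=o(q)$. Expanding in $q$, we find

$$\mathbb Ef(y_{n+1})-\mathbb Ef(y_n)\le q\Big[\tilde G_n\big(3G_n^2-d-\tfrac12\big)+G_n\big(\tfrac32-G_n^2\big)\Big]+o(q)(1+\tilde G_n).$$

The right side is negative by the choice of $z$, while the left side is nonnegative by monotonicity. This proves (10).

By GHS, $m_r\le\sum_xb_x\chi_{ox}$. The sum runs over sites at distance $r$, and $b_x$ is the total coupling of $x$ to the outside. We raise this to the power $\alpha$, use subadditivity, and apply Lemma 2.

By (10), the side shortcuts at each site of a path contribute a mean factor of at most $e^{q(z-1)}$. Each shortcut used by the path has intensity $q$. It offers at most two directions, and creates two more side branches along the ring. Thus, with a prefactor independent of $r$,

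$$\mathbb Em_r^\alpha\le C\Big[\mathbb Ee^\xi\,e^{q(z-1)}(1+2qz)\Big]^r=C\Big[1+q\big(3z-d-\tfrac12\big)+o(q)\Big]^r\longrightarrow0 .$$

This settles $\beta=\infty$. Finite $\beta$ follows once we know that $m_r(\beta)\le m_r(2\beta)$.

To see this, take two copies of the Trotter model, and let $A$ be the set where they agree. Given $A$, their half sum on $A$ and their half difference on $A^c$ are independent ferromagnets. The weight of $A$ is the product of the two partition functions, which is log-supermodular by the Griffiths inequalities.

The model at $2\beta$ is obtained by exchanging the copies across one time slice. This reverses the couplings of the half difference on that slice. The weight of $A$ is then multiplied by the random cluster probability that no open loop in $A^c$ crosses the slice an odd number of times. This factor and the conditional magnetization both increase with $A$, so FKG gives the inequality. Part (a) is proved.

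To establish order, we look for paths along which the walk never drops by $\ln\beta$. This is a survival problem similar to branching Brownian motion with absorption [16].

Let $g>g_+(d)$. By continuity, choose $\lambda<2$ such that the first zero $g_0$ of $\Phi_{-\lambda}$ is below $g$. Fix $g_1\in(g_0,g)$, $\eta\in(0,g_1/2)$, and $p>0$ with $2(1-p)>\lambda$. We *reserve* each shortcut independently with probability $p$, and call the rest of the lattice the base graph. A coupling or field is *moderate* if its modulus is at least $q^{2/\kappa}$.

A *stage* is a path of $\lfloor L/q\rfloor$ steps in the base graph, ending with a ring step, with moderate couplings and fields, whose scaled walk satisfies the following conditions:

- it stays above $-\eta$;
- its drop stays below $g_1$;
- it ends above $0$ and less than $\eta$ below its maximum.

Brownian motion meets these conditions with probability at least $ce^{-\lambda L}$, with $c$ independent of $L$. It suffices that it closely follow a line of slope $g_1+1$ during the first and last unit of time, and have drop below $g_0$ in between. The estimate then follows from (6). The conditions are open, and moderation fails with probability $O(q)$. So the same bound holds asymptotically for a given path.

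Starting from a site and avoiding one of its ring bonds, the number of candidate paths has mean $e^{2(1-p)L}+o(1)$ and bounded second moment. We fix $L$ so large that the mean number of stages is at least $2$ for small $q$. Successive stages form a Galton–Watson process. By the Paley–Zygmund inequality, with probability bounded below uniformly in $q$, at least $2^{k-1}$ sites are reached by *arms* of $k=\lfloor1/q\rfloor$ stages.

Mark each site independently with probability $\rho=\exp(-q^{-3/4})$. Call a site $a$ *good* if $h_a$ is moderate and an arm leads from $a$ to a marked site. Choose one such arm, without reference to signs or reserved shortcuts, and call its end $x(a)$. Since $2^k\rho\to\infty$, the mean fraction of good sites is at least some $\theta>0$ independent of $q$.

Consider a moderate reserved shortcut $(ab)$ between good sites. Apart from $o(N)$ exceptions due to short loops, it forms with the two arms a chain $\mathcal P$ of $n=O(q^{-2})$ sites.

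Along an entire arm, the walk stays above $-\eta$, has drop below $g_1$, and ends within $\eta$ of its maximum. With the moderation conditions, this gives

$$D\le q^{-C}e^{g_1\Delta},\qquad W_{1n}\ge q^Ce^{-2\eta\Delta}\max W_{ij}.$$

By Lemma 1(ii), the isolated chain with couplings $|J|$ satisfies

$$\langle Z_{x(a)}Z_{x(b)}\rangle_{\mathcal P}\ge c_q:=e^{-3\eta\Delta}\qquad\text{for all }\beta\in[\beta_g,\infty].\tag{11}$$

For good $a$, let $V_a$ be $Z_{x(a)}$ times the product of the signs along the arm. Otherwise let $V_a=0$. With $s_{ab}$ the sign of $J_{ab}$, set

$$Y=\sum_{(ab)}s_{ab}V_aV_b,\qquad\bar V=\frac1N\sum_aV_a .$$

The first sum runs over moderate reserved shortcuts, whose density is $q'\ge pq/2$.

Fix the base graph, the marks and the values of the marked spins. Then $Y$ is a sum of independent bounded variables, with total variance at most $N$. There are on average $\rho N$ marked spins. Bernstein's inequality and a union bound over their values give

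$$\mathbb E\langle Y\rangle\le\tfrac12q'N\,(\mathbb Es)\,\mathbb E\langle\bar V^2\rangle+CN\sqrt\rho+o(N).\tag{12}$$

For the ferromagnet, (11) and the Griffiths inequalities give $\mathbb E\langle Y\rangle\ge\frac12q'N\theta^2c_q-o(N)$. Since $\sqrt\rho=o(qc_q)$, comparison with (12) shows that $\liminf\mathbb E\langle\bar V^2\rangle>0$.

Now write $\bar V=N^{-1}\sum_xn_xZ_x$. Each $n_x$ is at most the size of a ball whose radius does not depend on $N$, so its fourth moment is bounded in $N$. The Cauchy–Schwarz inequality then gives $\liminf Q_N>0$. This proves (b).

With competing signs, the Griffiths inequalities no longer transfer (11) to the whole lattice. We shall instead detach $\mathcal P$ from its frustrated surroundings.

A *stretch* is an odd number of consecutive terms of $H$ in a segment, alternately bonds and fields, excluding the fields of the two end sites. It may begin with either kind of term. If the moduli are $t_1,\dots,t_{2m+1}$, the Dasgupta–Ma rule assigns to the stretch the energy

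$$t^*=\frac{t_1t_3\cdots t_{2m+1}}{t_2t_4\cdots t_{2m}} .$$

**Lemma 3.** *Take (1) on any graph, with any signs. Let $\bar{\mathcal Z}$ be the partition function averaged over the sign of one bond of a segment, and possibly over other signs. Replace a stretch of this segment by the longer sequence*

$$t_1,\dots,t_{2m},\,0,\,t_2,\dots,t_{2m+1}.$$

*Then $\ln\bar{\mathcal Z}$ changes by a constant depending only on $\beta$ and the $t_k$, up to an error of at most $C\beta t^*\ln(2+\beta\max t_k)$.*

*Proof.* The case $m=0$ is immediate. For $m\ge1$, let $e_1,\dots,e_{2m+1}$ be the Pauli operators of the stretch, and let $H_0$ be the rest of $H$. Other averaged signs are included in $H_0$ as commuting variables.

Expand $e^{-\beta H}$ in words. A word has zero averaged trace unless every $e_k$ occurs an even number of times. For fields this is clear. For bonds it holds because the interior sites of the segment have degree two and one sign is averaged. The $e_k$ therefore matter only through their commutation relations.

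Introduce auxiliary Majorana operators $c_0,\dots,c_{2m+1}$ and $\tilde c_1,\dots,\tilde c_{2m}$. Put $\gamma=e_1\otimes c_0$, $\gamma'=e_{2m+1}\otimes c_{2m+1}$, and

$$H_\varphi=H_0-it_1\gamma c_1-i\sum_{k=2}^{2m}t_k(c_{k-1}c_k+\tilde c_{k-1}\tilde c_k)-it_{2m+1}(c_{2m}\cos\varphi+\tilde c_{2m}\sin\varphi)\gamma'.$$

Compare words, using normalized traces. At $\varphi=0$ we recover the original $\bar{\mathcal Z}$, times the partition function of the decoupled $\tilde c$. At $\varphi=\pi/2$ we obtain the modified $\bar{\mathcal Z}$. With $f_k=\tilde c_k\cos\varphi-c_k\sin\varphi$,

$$|\partial_\varphi\ln\operatorname{Tr}e^{-\beta H_\varphi}|=\beta t_{2m+1}|\langle f_{2m}\gamma'\rangle| .$$

The sum over $k$ is invariant under this rotation. Hence

$$[H_\varphi,f_k]=2\sum_lA_{kl}f_l+2it_1\sin\varphi\;\delta_{k1}\gamma,$$

where $A$ is Hermitian and tridiagonal, with zero diagonal and off-diagonal moduli $t_2,\dots,t_{2m}$. Its eigenvalues $\pm a_l$ satisfy $\prod a_l=t_2t_4\cdots t_{2m}$ and $a_l\le2\max t_k$.

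For $\omega$ an odd multiple of $\pi/\beta$, put $\mathcal G_O(\omega)=\int_0^\beta e^{i\omega t}\langle O(t)\gamma'\rangle dt$. Since $f_k$ anticommutes with $\gamma'$, the equation of motion for $\mathcal G_{f_k}$ has no boundary term. Solving it with the corner entry of $(i\omega+2A)^{-1}$ gives

$$t_{2m+1}|\mathcal G_{f_{2m}}(\omega)|\le t^*\,|\mathcal G_\gamma(\omega)|\prod_{l=1}^m\Big(1+\frac{\omega^2}{4a_l^2}\Big)^{-1}.$$

The Lehmann representation gives $|\mathcal G_\gamma(\omega)|\le2/|\omega|$, whatever $H_0$ is. Finally, $\beta\langle f_{2m}\gamma'\rangle=\sum_\omega\mathcal G_{f_{2m}}(\omega)$. Summing over $\omega$ and integrating over $\varphi$ proves the lemma. ∎

To prove (c), fix $g_2\in(g,g_*)$, and take $\eta<(g_2-g)/6$ in the construction above. Call a segment *opaque* if it contains a stretch with $t^*\le e^{-g_2\Delta}$.

Both a large drop and a large rise of the walk produce such a stretch. In the scaling limit, a segment therefore fails to be opaque when the range of the Brownian motion, up to an exponential time of mean one, is below $g_2$.

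Without drift, this event has probability $\tanh^2(g_2/\sqrt2)$ [17]. The event is convex and symmetric, so by Anderson's inequality [18] a drift can only lower its probability. Since $g_2<g_*$, the probability is below $1/3$.

Explore all side branches of $\mathcal P$, segment by segment, and stop at each opaque segment. Let $B$ be the set of opaque segments found. For a prescribed path of $n=O(q^{-2})$ sites, this exploration is a uniformly subcritical branching process with exponential moments. Hence $\mathbb Ee^{c|B|}\le e^{Cn}$.

The mean number of paths of this length through $(ab)$ is $e^{O(1/q)}$. A union bound over them shows that $|B|\le q^{-3}$, except with probability at most $e^{-1/q}$.

Add to $H$ the extra bond $-(\zeta/\beta)s_{ab}V_aV_b$, with $|\zeta|\le1$. Average the partition function over one sign in each segment of $B$, and apply Lemma 3 to each of these segments.

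A vanishing bond cuts its segment. A vanishing field leaves a classical spin, which the sign average splits into two independent ones. In both cases the partition function factorizes, and

$$|\ln\bar{\mathcal Z}(\zeta)-\ln\mathcal Z_U(\zeta)-\text{const}|\le\delta_q=e^{-(g_2-g-o(1))\Delta}.$$

The constant does not depend on $\zeta$. Apart from the extra bond, $U$ is a finite tree containing $\mathcal P$.

Both logarithms have second derivative in $[0,1]$. Their derivatives at $\zeta=0$ therefore differ by at most $2\sqrt{\delta_q}=o(c_q)$. On $U$ the signs can be gauged away, so (11) and the Griffiths inequalities apply. We obtain

$$\sum_{s_B}w(s_B)\,\langle s_{ab}V_aV_b\rangle_{s_B}\ge c_q/2,\tag{13}$$

where $s_B$ denotes the averaged signs. The normalized weight $w(s_B)$ is proportional to the partition function with these signs.

Suppose now that $S_N\to0$ along a subsequence, at fixed $q$ and $\beta$. The distance from $(ab)$ to $B$ is tight, and ball sizes have bounded moments. So, for a typical reserved shortcut, reversing one bond in $B$ changes $F$ by an amount that tends to zero in probability.

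The signs are fair and independent of $B$, so this remains true starting from any value of $s_B$. Reversing the bonds one at a time shows that $w$ tends to the uniform distribution. Then (13) is a bound on the quenched average, and

$$\mathbb E\langle Y\rangle\ge\tfrac12q'N\big(\tfrac12\theta^2c_q-2e^{-1/q}\big)-o(N).$$

But $\mathbb Es=0$, so (12) bounds the left side by $CN\sqrt\rho+o(N)$. Since $\sqrt\rho=o(qc_q)$, this is a contradiction for small $q$. Part (c) is proved.

In summary, an arbitrarily small density of long range couplings orders the critical random Ising chain at a positive temperature, with or without competing signs. This establishes the instability found numerically in [4]. It also fixes its two scales, $\ln(1/T_c)\asymp q^{-1/2}$ and $\mu_c\asymp q^{1/2}$, with bounds that depend on the disorder only through $\sigma$. On the ordered side of the chain the two bounds merge, since (2) gives $g_\pm(d)=(\ln|d|+o(1))/|d|$ as $d\to-\infty$.

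Several questions remain open. We have not determined the exact constants in (3) and (4), nor the critical exponents of the new transition. For the spin glass, order is proved for the stiffness, in the window $g_+(d)<g<g_*$. Extending it to $Q_N$ and to lower temperatures requires further arguments. The second neighbor couplings also studied in [4] lie outside our method, which relies on free fermions between the shortcuts.

---

[1] W. Wu, D. Bitko, T. F. Rosenbaum and G. Aeppli, Phys. Rev. Lett. **71**, 1919 (1993).

[2] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[3] C. Dasgupta and S.-K. Ma, Phys. Rev. B **22**, 1305 (1980).

[4] D. Carpentier, P. Pujol and K.-U. Giering, Phys. Rev. E **72**, 066101 (2005).

[5] I. A. Kovács and F. Iglói, Phys. Rev. B **83**, 174207 (2011).

[6] R. Juhász and I. A. Kovács, arXiv:1302.6394; R. Juhász, I. A. Kovács and F. Iglói, arXiv:1405.3517.

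[7] M. V. Feigel'man, L. B. Ioffe and M. Mézard, arXiv:1006.5767; O. Dimitrova and M. Mézard, arXiv:1009.3725.

[8] M. B. Hastings, Phys. Rev. Lett. **91**, 098701 (2003).

[9] M. Dupont and N. Laflorencie, arXiv:2102.04919.

[10] H. Leschke, C. Manai, R. Ruder and S. Warzel, arXiv:2106.00500; C. Manai and S. Warzel, arXiv:2608.23177.

[11] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[12] F. Iglói and H. Rieger, Phys. Rev. B **57**, 11404 (1998).

[13] H. M. Taylor, Ann. Probab. **3**, 234 (1975).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. Benassi, B. Lees and D. Ueltschi, arXiv:1510.03215.

[15] P. Collet, J.-P. Eckmann, V. Glaser and A. Martin, Commun. Math. Phys. **94**, 353 (1984); D. Aldous, A. Contat, N. Curien and O. Hénard, arXiv:2205.15932.

[16] H. Kesten, Stochastic Process. Appl. **7**, 9 (1978).

[17] J.-P. Imhof, Ann. Probab. **13**, 1011 (1985). The time $\vartheta$ at which the range of standard Brownian motion reaches $g$ satisfies $\mathbb Ee^{-\lambda\vartheta}=\cosh^{-2}(g\sqrt{\lambda/2})$.

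[18] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955). Translating a symmetric convex set does not increase its centered Gaussian measure.
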